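\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{pr}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title[Strong unique continuation with time analytic coefficients]{Strong unique continuation and optimal stability for second order hyperbolic equations with coefficients analytic in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Strong unique continuation, stability estimates, hyperbolic equations, Carleman estimates.}
\subjclass[2020]{35B60, 35L10, 35R25}

\begin{abstract}
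We consider second order hyperbolic equations whose coefficients are analytic in $t$. With respect to $x$, the leading coefficients are Lipschitz and the others are bounded. We prove that a solution which is flat on a segment $\{0\}\times(-T,T)$ vanishes in the timelike envelope of the segment. This answers a question of Vessella. We also prove a logarithmic stability estimate from the cylinder $B_{r_0}\times(-T,T)$ which is optimal both in the power of the logarithm and in its dependence on $r_0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq2$, be an open neighborhood of the origin, and write $\partial_0=\partial_t$, $\partial_j=\partial_{x_j}$. This paper is concerned with the hyperbolic equation
\begin{equation}\label{eq}
Pu:=\sum_{\alpha,\beta=0}^n\partial_\alpha\big(g^{\alpha\beta}\partial_\beta u\big)+\sum_{\alpha=0}^n b^\alpha\partial_\alpha u+qu=0\quad\text{in }\Omega\times(-T,T).
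\end{equation}
All the coefficients depend on $(x,t)$ and are analytic in $t$. As functions of $x$, the $g^{\alpha\beta}$ are Lipschitz, while $b^\alpha$ and $q$ are bounded. The \emph{strong unique continuation property} (SUCP) is the statement that every solution with
\begin{equation}\label{flat}
\|u\|_{L^2(B_r\times(-T,T))}=O(r^N)\quad\text{as }r\to0,\quad\text{for all }N,
\end{equation}
vanishes near the segment $\{0\}\times(-T,T)$.

Baouendi and Zachmanoglou \cite{BZ} proved the SUCP for coefficients analytic in all the variables. The results for nonanalytic coefficients concern time independent equations. Masuda \cite{Ma} treated bounded solutions with $T=\infty$, and Lebeau \cite{Le} treated finite $T$ for equations without a term in $\partial_tu$. Vessella made Lebeau's theorem quantitative in \cite{V1}, and in \cite{V2} he allowed a term $a(x)\partial_tu$. If $\varepsilon$ is the size of $u$ in $B_{r_0}\times(-T,T)$, the main theorem of \cite{V2} bounds the $L^2$ norm of a normalized solution, in a small ball of fixed radius, by
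\begin{equation}\label{old}
C\left(\frac{\log(1/r_0)}{\log(1/\varepsilon)}\right)^{a}\quad\text{for any }a<\frac14 .
\end{equation}
The exponent in \cite{V1} is $1/6$. The SUCP for coefficients analytic in $t$ is posed as an open question in \cite{V2}, already for $\partial_t^2u+a(x,t)\partial_tu-\Delta u=0$.

Continuation from \emph{open} sets is much better understood. Under analyticity in time it holds across noncharacteristic surfaces, by the work of Tataru \cite{T1,T2}, Robbiano and Zuily \cite{RZ} and H\"ormander \cite{H3}. Strohmaier \cite{St} deduced continuation to the envelope of an open set. For smooth coefficients, Laurent and L\'eautaud \cite{LL} obtained the optimal modulus $1/\log(1/\varepsilon)$; see also \cite{BKL,FO}. The constants in these estimates depend on the observation set, and they do not give the SUCP. Analyticity in time cannot be replaced by smoothness. Indeed, Alinhac and Baouendi \cite{AB} constructed a solution of a wave equation with a smooth complex potential which vanishes on one side of $\{x_1=0\}$ and has the origin in its support.

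Here we answer the question of \cite{V2} for the whole class \eqref{eq}, including time dependent principal parts (Corollary \ref{cor}). We prove \eqref{old} with $a=1$, first near the segment with uniform constants (Theorem \ref{main}), and then on every compact subset of its timelike envelope (Theorem \ref{global}). For the wave equation the exponent, the factor $\log(1/r_0)$ and the region are all optimal (Proposition \ref{sharp} and Remark \ref{cone}). To our knowledge, the exponent $a=1$ is new even for time independent coefficients.

As in \cite{Le,V1,V2}, we pass to an elliptic problem. The transformations used there rely on the coefficients being independent of $t$, so we use a different one. We replace $u$ by a sequence of weighted moments in time,
\[
V_k(x)=w_k\int \chi(t)u(x,t)\,t^ke^{-\lambda t^2}dt,\qquad k=0,1,2,\dots
\]
This is a truncated Fock space form of the Gaussian regularization of \cite{T1}. Multiplication by $t$ becomes a weighted shift $Z$ on $\ell^2$, and $V$ solves an elliptic system with a very small right-hand side. The coefficients of the system almost commute with their adjoints, and this is enough for a Carleman estimate with a singular weight of the kind used for elliptic equations in \cite{H2}.

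A single application of this estimate does not reach a fixed radius, because the time window has to shrink with $r_0$. It carries smallness from the radius $e^{-\sigma}$ to the radius $e^{-\sqrt\sigma}$, and the order of vanishing is multiplied by $1-\sigma^{-1/4}$. These losses are summable under iteration, which is the main point of the proof. To reach the whole envelope we propagate only low frequency information, and we use a maximum principle in a complex parameter. These last two ideas come from Tataru's work and from \cite{LL}.

Section \ref{S2} contains the statements and the Carleman estimate. Theorem \ref{main} is proved in Section \ref{S3}, Theorem \ref{global} and Corollary \ref{cor} in Section \ref{S4}, and Proposition \ref{sharp} in Section \ref{S5}.

\section{The main results}\label{S2}

\subsection{Notation and definitions}
We write $x=(x',x_n)$, $z=(x,t)$ and $B_r=\{x\in\R^n:|x|<r\}$. After dilations in $x$ and in $t$ we may assume that $T=1$ and $B_1\subset\Omega$, and we put $\cQ=\Omega\times(-1,1)$. For $K\subset\cQ$ let $K_t=\{x:(x,t)\in K\}$. The norms of vectors in $\ell^2$ and of operators on $\ell^2$ are denoted by $|\cdot|$, and $\|\cdot\|$ is an $L^2$ norm.

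Fix $\Lambda\geq1$ and $\delta\in(0,1]$. We assume that the coefficients of $P$ are measurable in $x\in\Omega$ and holomorphic in $\{t\in\mathbb C:\operatorname{dist}(t,[-1,1])<\delta\}$, and that there
\begin{equation}\label{hyp1}
|g^{\alpha\beta}|+|b^\alpha|+|q|\leq\Lambda,\qquad |g^{\alpha\beta}(x,t)-g^{\alpha\beta}(y,t)|\leq\Lambda|x-y|.
\end{equation}
For $t\in[-1,1]$ we assume that $g=(g^{\alpha\beta})$ is real and symmetric, with
\begin{equation}\label{hyp2}
g^{00}<0,\qquad\sum_{j,k=1}^ng^{jk}\xi_j\xi_k\geq\Lambda^{-1}|\xi|^2\quad(\xi\in\R^n).
\end{equation}
A \emph{solution} is a complex valued weak solution $u\in H^1(\cQ)$ of \eqref{eq}.

A vector $X\in\R^{n+1}$ is \emph{timelike} at $z$ if $g(z)^{-1}X\cdot X<0$. Consider families $\Gamma_s:[0,1]\to\cQ$, $0\leq s\leq1$, of timelike $C^1$ curves, continuous in $s$ for the $C^1$ topology, such that $\Gamma_0$ and all the endpoints lie on $\{0\}\times(-1,1)$. The \emph{timelike envelope} $\cE$ is the union of the curves of all such families. It contains the segment.

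We use the Gaussian regularization
\[
G_\mu f(t)=\sqrt{\mu/\pi}\int_\R e^{-\mu(t-s)^2}f(s)\,ds,
\]
whose Fourier multiplier is $e^{-\xi^2/4\mu}$. We also use the following cutoff functions \cite[Theorem 1.4.2]{H1}. Let $K$ be a compact subset of an open set $W$, at distance at least $d$ from its complement, and let $m\geq1$. There is $\chi\in C_0^\infty(W)$, with $0\leq\chi\leq1$ and $\chi=1$ near $K$, such that $|\partial^I\chi|\leq(Cm/d)^{|I|}$ for $|I|\leq2m+2$. Here $C$ depends only on the dimension. We call $\chi$ a \emph{cutoff of order $m$}.

\subsection{Statements of the main results}
Let $\varepsilon,H>0$ and $0<r_0\leq1$. We consider solutions such that
\begin{equation}\label{data}
\|u\|_{L^2(B_{r_0}\times(-1,1))}\leq\varepsilon
\end{equation}
and
\begin{equation}\label{apriori}
\|u(\cdot,t)\|_{L^2(\Omega)}+\|\partial_tu(\cdot,t)\|_{L^2(\Omega)}\leq H\quad\text{for a.e. }t\in(-1,1).
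\end{equation}

\begin{theo}\label{main}
Assume \eqref{hyp1} and \eqref{hyp2}. There are $s_0\in(0,1)$ and $C\geq1$, depending only on $n$, $\Lambda$ and $\delta$, such that every solution satisfying \eqref{data} and \eqref{apriori} obeys
\begin{equation}\label{est}
\|u(\cdot,t_0)\|_{L^2(B_{s_0(1-|t_0|)})}\leq CH\,\frac{\log(e/r_0)}{\log(e+H/\varepsilon)}\quad\text{for all }t_0\in(-1,1).
\end{equation}
\end{theo}

\begin{theo}\label{global}
Assume \eqref{hyp1} and \eqref{hyp2}, and let $K\subset\cE$ be compact. There is $C$, depending only on $P$, $\Omega$ and $K$, such that every solution satisfying \eqref{data} and \eqref{apriori} obeys
\[
\|u(\cdot,t_0)\|_{L^2(K_{t_0})}\leq CH\,\frac{\log(e/r_0)}{\log(e+H/\varepsilon)}\quad\text{for all }t_0\in(-1,1).
\]
\end{theo}

\begin{cor}[Strong unique continuation]\label{cor}
Assume \eqref{hyp1} and \eqref{hyp2}. Every solution satisfying \eqref{flat} vanishes in a neighborhood of $\cE$, and this neighborhood does not depend on the solution.
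\end{cor}

\begin{pr}[Optimality]\label{sharp}
Let $P=\Delta-\partial_t^2$, $\Omega=B_1$ and $0<\rho<1$. There is $c>0$ with the following property. For every integer $k\geq1$ and every $r_0\leq(\rho/8)^2$, some smooth solution satisfies \eqref{data} and \eqref{apriori} with $\varepsilon=r_0^{k/4}$, $H=1$, and
\[
\|u(\cdot,t)\|_{L^2(B_\rho)}\geq c\,\frac{\log(e/r_0)}{\log(e+1/\varepsilon)}\quad\text{for all }t.
\]
\end{pr}

\begin{rem}\label{cone}\rm
Suppose that the principal part of $P$ is that of $\operatorname{div}(A(x)\nabla_x)-\partial_t^2$, and let $d_A$ be the length distance of the metric $A^{-1}$ in $\Omega$. Then $\cE$ contains the double cone $\{d_A(x,0)+|t|<1\}$. Indeed, given $(x_0,t_0)$ in the cone, choose $\ell<\ell'<1-|t_0|$ and a $C^1$ path $c:[0,\ell]\to\Omega$ from $0$ to $x_0$ with speed less than $1$. Choose a $C^1$ function $f$ with $0\leq f\leq\ell$, $|f'|\leq1$, $f(t_0)=\ell$ and $f(t_0\pm\ell')=0$. The curves $t\mapsto(c(sf(t)),t)$, $|t-t_0|\leq\ell'$, form a family as in the definition of $\cE$.

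For the wave equation no larger open set is possible. Every point with $|x|+|t|>1$ lies in the support of a plane wave that vanishes in $B_r\times(-1,1)$ for small $r$.
\end{rem}

\subsection{Auxiliary result: a Carleman estimate with operator coefficients}
We treat two settings at once. In the first, the space is $\R^n$, the vector fields $X_j$ are the $\partial_j$, and $s=x_n$. In the second, the space is the cylinder $\R\times S^{n-1}$ with points $(s,\vartheta)$, and the $X_j$ are $\partial_s$ and the rotation fields $\vartheta_j\partial_k-\vartheta_k\partial_j$, $j<k$. In both settings the $X_j$ are skew-symmetric, their brackets are constant linear combinations of the $X_j$, and $\sum X_j^2=\partial_s^2+\Delta'$, where $\Delta'$ is the Laplacian in $x'$ or in $\vartheta$.

Let $\mathcal O$ be an open subset and $\tau\geq1$. Put $D_j=-i\tau^{-1}X_j$, and let $D^I$ be the product associated with a word $I$. For $v\in C_0^\infty(\mathcal O;\ell^2)$ set $\|v\|_\tau^2=\sum_{|I|\leq2}\|D^Iv\|^2$. If $a$ is a function on $\mathcal O$ whose values are bounded operators on $\ell^2$, let $\|a\|_{\rm Lip}$ be the sum of $\sup|a|$ and of the local Lipschitz constant of $a$.

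\begin{theo}\label{carl}
For every $L_0\geq1$ there are $c,C,\tau_*>0$, depending only on $n$ and $L_0$, such that the following holds for $\tau\geq\tau_*$, $0<\kappa\leq1$ and $0<\eta\leq c\kappa$. Let
\[
Q_0=\sum_jD_j^2+\sum_{|I|\leq1}q_ID^I,\qquad R=\sum_{|I|\leq2}r_ID^I,
\]
where $\|q_I\|_{\rm Lip}\leq L_0$, $\|r_I\|_{\rm Lip}\leq\eta$ and, at every point,
\begin{equation}\label{comm}
|[r_I,r_J^*]|+|[r_I,q_J^*]|\leq\eta/\tau.
\end{equation}
Let $Q$ be an operator such that, for all $v\in C_0^\infty(\mathcal O;\ell^2)$,
\begin{equation}\label{pos}
\|Q_0v\|^2-\|Q_0^*v\|^2\geq\frac\kappa\tau\|v\|^2,\qquad\|(Q-Q_0-R)v\|\leq\frac\eta\tau\|v\|_\tau .
\end{equation}
Then $\|v\|_\tau^2\leq C\tau\kappa^{-1}\|Qv\|^2$ for all such $v$.
\end{theo}

\begin{proof}
Let $|I|,|J|\leq2$. If the letters of $I$ and $J$ are redistributed in any way between two words of length at most $2$, then $\langle aD^Iv,D^Jv\rangle$ changes by $O(\tau^{-1}\|a\|_{\rm Lip}\|v\|_\tau^2)$. Indeed, an error of this size is made when two adjacent letters are commuted, and when a letter is moved to the other side by integration by parts. For two words of length $2$ we use these moves in the order
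\begin{align*}
\langle aD_iD_jv,D_kD_lv\rangle&\to\langle aD_jv,D_iD_kD_lv\rangle\\
&\to\langle aD_jv,D_kD_iD_lv\rangle\to\langle aD_kD_jv,D_iD_lv\rangle,
\end{align*}
and no error term has more than two derivatives on one side.

For $S=\sum a_ID^I$ put $S^\sharp=\sum a_I^*D^I$. If $\tilde S=\sum\tilde a_JD^J$, then
\[
\langle Sv,\tilde Sv\rangle-\langle\tilde S^\sharp v,S^\sharp v\rangle=\sum_{I,J}\Big(\langle\tilde a_J^*a_ID^Iv,D^Jv\rangle-\langle a_I\tilde a_J^*D^Jv,D^Iv\rangle\Big).
\]
By the preceding observation and \eqref{comm}, this is $O(\eta\tau^{-1}\|v\|_\tau^2)$ when $S=R$ and $\tilde S$ is $R$ or $Q_0$. Moreover $\|(Q_0^*-Q_0^\sharp)v\|\leq C\tau^{-1}\|v\|$. Expanding the squares, we obtain
\begin{equation}\label{low}
\begin{split}
\|(Q_0+R)v\|^2&\geq\|(Q_0+R)v\|^2-\|(Q_0^*+R^\sharp)v\|^2\\
&\geq\kappa\tau^{-1}\|v\|^2-C\eta\tau^{-1}\|v\|_\tau^2 .
\end{split}
\end{equation}
The same observation gives $\|\sum D_j^2v\|^2=\sum\|D_iD_jv\|^2+O(\tau^{-1}\|v\|_\tau^2)$. Also $\sum\|D_jv\|^2\leq\|v\|\,\|\sum D_j^2v\|$. Hence, for large $\tau$ and small $\eta$,
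\[
\|v\|_\tau\leq C\big(\|(Q_0+R)v\|+\|v\|\big).
\]
Together with \eqref{low} and $\eta\leq c\kappa$, this gives $\|v\|_\tau^2\leq C\tau\kappa^{-1}\|(Q_0+R)v\|^2$. The remainder $Q-Q_0-R$ is absorbed, since $\eta^2/(\kappa\tau)\leq c^2$.
\end{proof}

To check \eqref{pos} we use the following identity. Let $h(s)$ be a real quadratic polynomial, let $c_0\in\R$, and put $S=(\partial_s-h')^2+\Delta'+c_0$. The symmetric part of $S$ is $\partial_s^2+h'^2+\Delta'+c_0$, and the skew-symmetric part is $-2h'\partial_s-h''$. Their commutator is $4h''(h'^2-\partial_s^2)$. Therefore
\begin{equation}\label{model}
\|Sv\|^2-\|S^*v\|^2=8h''\big(\|\partial_sv\|^2+\|h'v\|^2\big).
\end{equation}

\section{Proof of Theorem \ref{main}}\label{S3}

Unless otherwise stated, the constants in this section depend only on $n$, $\Lambda$ and $\delta$. We say that a solution $u$ is \emph{$N$-flat} if
\begin{equation}\label{norm}
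\|u\|_{L^2(\cQ)}+\|\partial_tu\|_{L^2(\cQ)}\leq2
\end{equation}
and $\|u\|_{L^2(B_r\times(-1,1))}\leq r^N$ for some $r\in(0,1/e]$. Testing the equation with $\zeta^2\bar u$, where $\zeta$ is a cutoff, we see that \eqref{norm} gives a uniform $H^1$ bound on each compact subset of $\cQ$. Let $\tilde u=u$ for $|t|<7/8$ and $\tilde u=0$ otherwise. Then $\tilde u$ and $\nabla_x\tilde u$ are uniformly bounded in $L^2(B_{3/4}\times\R)$.

The theorem will follow from an exponential bound for the low frequencies of $u$.

\begin{pr}\label{crucial}
There are $s_0\in(0,1/4)$ and $c>0$ such that, if $N\geq1/c$ and $u$ is $N$-flat, then for some $\mu\geq cN$
\[
\|G_\mu\tilde u\|+\|G_\mu\nabla_x\tilde u\|\leq e^{-cN}\quad\text{in }L^2\big(B_{2s_0}\times(-\tfrac12,\tfrac12)\big).
\]
\end{pr}

We prepare the proof with three lemmas.

\begin{lemma}\label{conv}
Let $\varphi\in C_0^\infty(\R;\ell^2)$ satisfy $\|\varphi^{(j)}\|\leq BD^j$ for $0\leq j\leq2m$, and put $y=D^2/4\mu$. Then, for $f\in L^2(\R)$,
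\[
\Big|\int f\varphi\,dt\Big|\leq Be^y\|G_\mu f\|_{L^2(\operatorname{supp}\varphi)}+B\frac{y^m}{m!}\|f\|.
\]
\end{lemma}

\begin{proof}
The function $\varphi_1=\sum_{k<m}\frac1{k!}(-\partial_t^2/4\mu)^k\varphi$ is supported in $\operatorname{supp}\varphi$, and $\|\varphi_1\|\leq Be^y$. For $s\geq0$ we have $0\leq1-e^{-s}\sum_{k<m}s^k/k!\leq s^m/m!$. Hence Plancherel's theorem gives $\|\varphi-G_\mu\varphi_1\|\leq By^m/m!$. Finally, $\int fG_\mu\varphi_1=\int(G_\mu f)\varphi_1$.
\end{proof}

Next we define the moments, taking $t=0$ as the center of the time window. Fix an integer $M\geq1$ and numbers
\[
0<\varrho\leq\delta/4,\qquad\lambda=M/\varrho^2,\qquad\gamma\geq0,\qquad\lambda/2<\omega\leq\lambda.
\]
Put $M_k=\min(k,M)$, $w_0=1$ and $w_k=w_{k-1}\sqrt{\lambda/M_k}$. Define
\[
E(t)=e^{\gamma t-\omega t^2}(w_kt^k)_{k\geq0}\in\ell^2\quad(|t|<\varrho),\qquad\cM f=\int fE\,dt .
\]
On $\ell^2$ consider the operators
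\[
(Z\xi)_k=\sqrt{M_{k+1}/\lambda}\;\xi_{k+1},\qquad Y_0=2\omega Z-\lambda Z^*,\qquad Y=Y_0-\gamma .
\]
The commutator $[Z,Z^*]$ is diagonal, with entries $(M_{k+1}-M_k)/\lambda$. Thus
\begin{equation}\label{Z}
ZE(t)=tE(t),\qquad|Z|=\varrho,\qquad0\leq[Z,Z^*]\leq\lambda^{-1},\qquad|Y_0|\leq3\lambda\varrho.
\end{equation}
If $a$ and $\tilde a$ are holomorphic and bounded by $1$ in $|t|<\delta/2$, we define $a(Z)$ and $\tilde a(Z)$ by their power series. Since $|[Z^j,Z^{*k}]|\leq jk\varrho^{j+k-2}/\lambda$, we have
\begin{equation}\label{calc}
|a(Z)-a(0)|\leq C\varrho,\qquad|[a(Z),\tilde a(Z)^*]|\leq C/\lambda .
\end{equation}
Let $\cP$ be the operator, acting on $\ell^2$-valued functions of $x$, which is obtained from \eqref{eq} by replacing $t$ with $Z$ and $\partial_t$ with $Y$, keeping the order of the factors. Its second order part is $\sum_{j,k\geq1}g^{jk}(x,Z)\partial_j\partial_k$.

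\begin{lemma}\label{mom}
For complex $t$ with $|t|\leq\varrho/2$ we have
\begin{equation}\label{E}
|E(t)|\leq\sqrt2\,\big|e^{\gamma t-\omega t^2}\big|\,e^{\lambda|t|^2/2}.
\end{equation}
Let $w\in H^1(B_r\times\R)$ vanish for $|t|\geq\varrho/2$, and suppose that $Pw\in L^2$. Then $V=\cM w$ belongs to $H^1(B_r;\ell^2)$ and satisfies $\cP V=\cM(Pw)+F$, where
\begin{equation}\label{F}
|F(x)|\leq C(1+|Y|)\varrho^{-1}e^{-M/6}\big\|e^{\gamma t}(|w|+|\nabla_{x,t}w|)(x,\cdot)\big\|_{L^2(\R)} .
\end{equation}
\end{lemma}

\begin{proof}
For $k\leq M$ we have $w_k^2=\lambda^k/k!$. For $k\geq M$ and $|t|\leq\varrho/2$ we have
\[
w_k^2|t|^{2k}\leq4^{-k}M^M/M!\leq4^{-k}e^M .
\]
Summing over $k$ gives \eqref{E}. The $k$-th component of $E'+YE$ is $(k-M)_+w_kt^{k-1}e^{\gamma t-\omega t^2}$, and $w_k=w_{k-1}/\varrho$ for $k>M$. Since $\sum_{i\geq1}i^24^{1-i}<4$ and $e/4<e^{-1/3}$, it follows that
\[
|E'(t)+YE(t)|\leq2\varrho^{-1}e^{-M/6}e^{\gamma t}\quad\text{for real }t,\ |t|\leq\varrho/2 .
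\]
Put $\mathcal Sf=\int f(E'+YE)\,dt$. For $f\in L^2$ supported in $|t|\leq\varrho/2$ and $a$ holomorphic,
\[
\cM(af)=a(Z)\cM f,\qquad\cM(\partial_tf)=Y\cM f-\mathcal Sf,
\]
where $\partial_tf$ is taken in the sense of distributions. Applying these rules to $Pw$, we find
\[
F=\sum_{j\geq1}\partial_j\big(g^{j0}(x,Z)\mathcal Sw\big)+\big(Yg^{00}(x,Z)+b^0(x,Z)\big)\mathcal Sw+\mathcal S\Big(\sum_\beta g^{0\beta}\partial_\beta w\Big).
\]
This gives \eqref{F}.
\end{proof}

In both applications of this lemma, $g^{jk}(x,Z)$ is Lipschitz in $x$ and close in norm to $\delta_{jk}$ times the identity. The method of difference quotients then gives $V\in H^2_{\rm loc}$. By density, the Carleman estimate applies to localizations of $V$.

\begin{lemma}\label{step}
There are $\sigma_*,\tau_*\geq5$ with the following property. Let $u$ be a solution satisfying \eqref{norm}. Let $\sigma\geq\sigma_*$, $\tau\geq\tau_*$, $\frac12\leq l\leq\frac34$ and $\mu\geq\tau\sigma^{16}$, and suppose that
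\begin{equation}\label{in}
\|G_\mu\tilde u\|_{L^2(B_{e^{-\sigma}}\times(-l,l))}\leq e^{-\tau\sigma}.
\end{equation}
Put $\sigma'=\sqrt\sigma$, $\tau'=\tau(1-\sigma^{-1/4})$ and $l'=l-1/\sigma$. Then for some $\mu'\geq\tau'(\sigma')^{16}$
\[
\|G_{\mu'}\tilde u\|+e^{-\sigma'}\|G_{\mu'}\nabla_x\tilde u\|\leq e^{-\tau'\sigma'}\quad\text{in }L^2\big(B_{e^{-\sigma'}}\times(-l',l')\big).
\]
\end{lemma}

\begin{proof}
Throughout the proof $\sigma_*$ is taken large, independently of $\tau$. Fix $t_0\in(-l',l')$ and move it to the origin. By a linear change of $x$, independent of $t$, we arrange that $g^{jk}(0,0)=\delta_{jk}$ for $j,k\geq1$. This distorts lengths by at most a constant factor $C_0\geq1$. We work in the new variables and set
\[
M=\lceil\tau\sigma^2\rceil,\quad\varrho=\sigma^{-3},\quad\gamma=0,\quad\omega=\lambda=M\sigma^6,
\]
\[
r_1=e^{-\sigma}/C_0,\quad r_2=2C_0e^{-\sigma'},\quad r_3=\sigma^{-8}.
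\]
Then $\tau\sigma^8\leq\lambda\leq2\tau\sigma^8$ and $r_1<r_2<r_3/2$. Let $\chi(t)$ be a cutoff of order $M$, equal to $1$ for $|t|\leq\varrho/8$ and supported in $|t|<\varrho/4$. Put $V=\cM(\chi u)$.

\smallskip
\emph{Step 1: bounds for $V$.} For real $|t|\leq\varrho/2$, \eqref{E} gives $|E(t)|\leq\sqrt2e^{-\lambda t^2/2}$. The function $P(\chi u)=[P,\chi]u$ is supported where $\lambda t^2/2\geq M/128$. The remaining factors, including those in \eqref{F}, are bounded by powers of $M$. Hence
\begin{equation}\label{V1}
\|V\|_{H^1(B_{r_3})}\leq C,\qquad\|\cP V\|_{L^2(B_{r_3})}\leq e^{-M/200}\leq e^{-\tau\sigma}.
\end{equation}
Since $r_3|Y|\leq\tau$, Caccioppoli's inequality for $\cP$ reads
\begin{equation}\label{cacc}
r\|\nabla V\|_{L^2(B_{r/2})}\leq C\tau\|V\|_{L^2(B_r)}+Ce^{-\tau\sigma}\qquad(r\leq r_3).
\end{equation}

For complex $|t|\leq\varrho/2$, \eqref{E} gives $|E(t)|\leq\sqrt2\exp(\frac32\lambda(\operatorname{Im}t)^2)$. For $1\leq j\leq2M$ we apply Cauchy's estimate on discs of radius $\frac18\sqrt{j/\lambda}\leq\varrho/4$. We obtain, on $\operatorname{supp}\chi$,
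\[
|E^{(j)}|\leq(C\sqrt{j\lambda})^j\leq(CM/\varrho)^j .
\]
Thus Lemma \ref{conv} applies to $\varphi=\chi E$ with $m=M$, $B=C$ and $D=CM/\varrho$. Here $y\leq C\tau\sigma^{-6}\leq\tau$, and $y^M/M!\leq(e\tau/M)^M\leq e^{-M}$. The support of $\chi$ lies in the time interval of \eqref{in}. Therefore
\begin{equation}\label{V2}
\|V\|_{L^2(B_{r_1})}\leq Ce^\tau e^{-\tau\sigma}.
\end{equation}

\smallskip
\emph{Step 2: the Carleman estimate.} Write $x=e^{-s}\vartheta$ and take $\mathcal O=\{e^{-2\sigma}<|x|<r_3\}$. Put
\[
\kappa=\sigma^{-2},\quad h(s)=(\tau-1)s+\tfrac12\tau\kappa s^2,\quad\Theta=e^{h}|x|^{(n-2)/2},\quad Q=-\tau^{-2}\Theta|x|^2\cP\Theta^{-1}.
\]
On $\mathcal O$ we have $\tau/2\leq h'\leq2\tau$. If $\cP$ is replaced with $\Delta$, then $Q$ becomes the scalar operator
\[
Q_0=-\tau^{-2}\big((\partial_s-h')^2+\Delta'-(n-2)^2/4\big).
\]
By \eqref{model}, $Q_0$ satisfies the first condition in \eqref{pos}.

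Let $R$ be the contribution to $Q$ of
\[
\sum_{j,k\geq1}\big(g^{jk}-\delta_{jk}\big)\partial_j\partial_k+\sum_{k\geq1}\big(g^{k0}Y+Yg^{0k}\big)\partial_k+Yg^{00}Y,
\]
where the $g^{\alpha\beta}$ are evaluated at $(x,Z)$. Each $|x|\partial_j$ is a combination of the fields $X_k$ with smooth coefficients depending on $\vartheta$. So the coefficients $r_I$ are linear combinations of the operators
\[
g^{jk}-\delta_{jk},\qquad g^{k0}\hat Y+\hat Yg^{0k},\qquad\hat Yg^{00}\hat Y,\qquad\text{where }\hat Y=\frac{|x|\lambda}{\tau}(2Z-Z^*),
\]
with scalar factors that are bounded in $\|\cdot\|_{\rm Lip}$. We have $|x|\lambda/\tau\leq2$. By \eqref{hyp1}, \eqref{Z} and \eqref{calc},
\[
\|r_I\|_{\rm Lip}\leq C(\varrho+r_3)\leq C\sigma^{-3},\qquad|[r_I,r_J^*]|\leq C/\lambda\leq C\sigma^{-8}/\tau .
\]
The other terms of $\cP$ have the form $a\partial_k$, $aY$ or $a$, with $a$ a bounded operator. They contribute at most $Cr_3\tau^{-1}\|v\|_\tau$.

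Thus Theorem \ref{carl} applies with $\eta=C\sigma^{-3}$, which is less than $c\kappa$ for large $\sigma$. Now $\|\Theta U\|_{L^2(ds\,d\vartheta)}=\|e^{h+s}U\|_{L^2(dx)}$, and $|x|^{-\tau}\leq e^{h+s}\leq e^{2\tau}|x|^{-\tau}$ on $\mathcal O$. Hence, for $U\in H^2$ with compact support in $\mathcal O$,
\begin{equation}\label{radial}
\big\||x|^{-\tau}U\big\|_{L^2(dx)}\leq C\sigma e^{2\tau}\big\||x|^{2-\tau}\cP U\big\|_{L^2(dx)}.
\end{equation}

\smallskip
\emph{Step 3: propagation.} Take $U=\zeta V$, where $\zeta=1$ for $r_1/2\leq|x|\leq r_3/2$, $\zeta$ is supported in $r_1/4<|x|<r_3$, and $|\partial^I\zeta|\leq C|x|^{-|I|}$ for $|I|\leq2$. The commutator satisfies
\[
|x|^2\,|[\cP,\zeta]V|\leq C\big(|x||\nabla V|+\tau|V|\big).
\]
We estimate it by \eqref{cacc} and \eqref{V2} on the inner annulus, and by \eqref{V1} on the outer one. Then \eqref{radial} gives
\[
\big\||x|^{-\tau}V\big\|_{L^2(B_{r_3/2}\setminus B_{r_1/2})}\leq\sigma e^{C\tau}\big(r_1^{-\tau}e^{-\tau\sigma}+r_3^{-\tau}\big)\leq\sigma^{10\tau}.
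\]
Using \eqref{V2} and \eqref{cacc} once more, we get
\[
\|V\|_{L^2(B_{r_2/2})}+r_2\|\nabla V\|_{L^2(B_{r_2/2})}\leq\sigma^{11\tau}e^{-\tau\sigma'}.
\]
The component of index zero of $V$ satisfies
\[
\sqrt{\pi/\lambda}\;G_\lambda\tilde u(x,0)=V_0(x)+\int(1-\chi)\tilde u\,e^{-\lambda t^2}dt .
\]
The last term has norm at most $Ce^{-M/64}$ in $H^1(B_{r_3})$. We return to the original variables and integrate over $t_0\in(-l',l')$. With $\mu'=\lambda\geq\tau(\sigma')^{16}$, the quantity to be estimated is at most $\sigma^{13\tau}e^{-\tau\sigma'}$. This is at most $e^{-\tau'\sigma'}$ as soon as $13\log\sigma\leq\sigma^{1/4}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crucial}]
Increase $\sigma_*$ so that $\sum_{i\geq0}\sigma_*^{-2^i/4}\leq1/4$. Let $r$ be the radius in the definition of $N$-flatness, and put
\[
\sigma_0=\max\{\log(1/r),\sigma_*\},\qquad\tau_0=N/\sigma_*,\qquad l_0=3/4 .
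\]
Then $r^N\leq e^{-\tau_0\sigma_0}$. Since $G_\mu$ is a contraction in $L^2$, \eqref{in} holds with these parameters for every $\mu$.

We apply Lemma \ref{step} repeatedly, with $\sigma_{j+1}=\sqrt{\sigma_j}$, and stop at the first index $J\geq1$ for which $\sigma_J<\sigma_*$. Since $\sigma_{J-1-i}\geq\sigma_*^{2^i}$, we have $\sum_{j<J}\sigma_j^{-1/4}\leq1/4$. Hence $\tau_j\geq3\tau_0/4$ and $l_j\geq1/2$ at every stage, and the iteration is legitimate when $N\geq2\sigma_*\tau_*$. The last application gives $\mu\geq3\tau_0/4$ and the bound $e^{\sigma_*}e^{-3\tau_0/4}$ on $B_{e^{-\sigma_*}}\times(-\frac12,\frac12)$. This proves the proposition with $2s_0=e^{-\sigma_*}$.
\end{proof}

The following notion converts such bounds into estimates for $u$. It will also be the property propagated in Section \ref{S4}. An open set $W\Subset\cQ$ is \emph{controlled} if for every $A\geq1$ there is $A'\geq2$ with this property. Whenever $m\geq A'$ is an integer, $u$ is $A'm$-flat, and $\varphi\in C_0^\infty(W;\ell^2)$ satisfies
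\begin{equation}\label{test}
|\partial_t^j\varphi|\leq A^mm^j\qquad(0\leq j\leq2m),
\end{equation}
we have
\begin{equation}\label{ctrl}
\Big\|\int(\partial^Ju)\,\varphi\,dt\Big\|_{L^2(dx)}\leq e^{-m}\qquad(|J|\leq1).
\end{equation}
Here $\partial^J$ is any derivative in $(x,t)$ of order at most one. Scalar test functions are included as a special case. Multiplying $\varphi$ by a constant, or by a cutoff of order $m$, only changes $A$.

\begin{lemma}\label{crit}
Let $W\Subset\cQ$ be open.

{\rm(a)} Suppose that there is $c>0$ such that, for every $N\geq1/c$ and every $N$-flat $u$, one can find $\mu\geq cN$ and a function $f$ with $f=u$ in $W$ and
\[
\|f\|+\|\nabla_xf\|\leq N/c,\qquad\|G_\mu f\|_{L^2(W)}+\|G_\mu\nabla_xf\|_{L^2(W)}\leq e^{-cN}.
\]
The first two norms are taken over the union of the vertical lines that meet $W$. Then $W$ is controlled, and $A'$ depends only on $A$ and $c$.

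{\rm(b)} Let $W$ be controlled and $K\subset W$ compact. If $N$ is large and $u$ is $N$-flat, then $\|u(\cdot,t_0)\|_{L^2(K_{t_0})}\leq CN^{-1/2}$ for all $t_0$. If moreover \eqref{apriori} holds with $H=1$, the bound is $C/N$. The constants depend only on $n$, on $\operatorname{dist}(K,\partial W)$ and on the function $A\mapsto A'$.
\end{lemma}

\begin{proof}
(a) Take $N=A'm$. For each $x$ apply Lemma \ref{conv} to $\varphi$ and to $\partial_t\varphi$, with $m-1$ in place of $m$, $B=2mA^m$ and $D=m$. Then $y\leq m/(4cA')$. Since $\int(\partial_tu)\varphi=-\int u\,\partial_t\varphi$, the left side of \eqref{ctrl} is at most
\[
2mA^m\Big(e^{m/(4cA')-cA'm}+c^{-1}m^2e^m(4cA')^{1-m}\Big).
\]
This is at most $e^{-m}$ if $A'$ is large and $m\geq A'$.

(b) Let $k$ be a Schwartz function with $\int k=1$ whose Fourier transform is supported in $[-1,1]$. Its derivatives are bounded by a common constant. Let $\chi\in C_0^\infty(W)$ be a cutoff of order $m$, equal to $1$ on the points within $\frac12\operatorname{dist}(K,\partial W)$ of $K$. Then
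\[
\varphi(x,t)=\chi(x,t)\,m\,k(m(t-t_0))
\]
satisfies \eqref{test} with a fixed $A$. We have $\|u(\cdot,t_0)\|\leq C$ and $\|u(\cdot,t)-u(\cdot,t_0)\|\leq2|t-t_0|^a$, where $a=1/2$ by \eqref{norm}, and $a=1$ under \eqref{apriori}. Also $|1-\int\varphi\,dt|\leq C/m$ on $K_{t_0}$. Hence
\[
\Big\|u(\cdot,t_0)-\int u\varphi\,dt\Big\|_{L^2(K_{t_0})}\leq Cm^{-a}.
\]
It remains to use \eqref{ctrl} with $m=\lfloor N/A'\rfloor$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{main}]
We may assume that $\Omega=B_1$ and $H=1$. We may also assume that $\varepsilon<1$, since otherwise we can replace $\varepsilon$ with $\sqrt2$ when $\varepsilon\le\sqrt2$ and use \eqref{apriori}; for $\varepsilon\geq1$ the denominator in \eqref{est} is at most $\log(e+1)$, so \eqref{est} follows from \eqref{apriori} in all these cases. Taking $r=r_0/e$, we see that $u$ is $N$-flat with
\begin{equation}\label{N}
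N=\frac{\log(1/\varepsilon)}{\log(e/r_0)}.
\end{equation}
By Proposition \ref{crucial} and Lemma \ref{crit}(a), the set $B_{2s_0}\times(-\frac12,\frac12)$ is controlled. If $N$ exceeds a certain constant, Lemma \ref{crit}(b) gives $\|u(\cdot,0)\|_{L^2(B_{s_0})}\leq C/N$, which is \eqref{est} for $t_0=0$. Otherwise $\log(e+1/\varepsilon)\leq C\log(e/r_0)$, and \eqref{est} follows from \eqref{apriori}.

For general $t_0$ put $d=1-|t_0|$ and
\begin{equation}\label{resc}
U(x,t)=d^{n/2}u(dx,t_0+dt).
\end{equation}
Then $U$ solves an equation satisfying \eqref{hyp1} and \eqref{hyp2} with the same constants. It satisfies \eqref{apriori} with $H=1$, and \eqref{data} with $d^{-1/2}\varepsilon$ in place of $\varepsilon$. If $d\geq\varepsilon$, then $d^{-1/2}\varepsilon\leq\sqrt\varepsilon$. Since $\log(e+\varepsilon^{-1/2})\geq\frac12\log(e+1/\varepsilon)$, the estimate for $U$ at time $0$ gives \eqref{est}. If $d<\varepsilon$, we use \eqref{est} at the time $t_1$ which has the sign of $t_0$ and satisfies $1-|t_1|=\varepsilon$. We conclude from $\|u(\cdot,t_0)-u(\cdot,t_1)\|\leq\varepsilon\leq C/\log(e+1/\varepsilon)$.
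\end{proof}

\section{Proof of Theorem \ref{global}}\label{S4}

Let $\cG$ be the union of all controlled sets. Every compact subset of $\cG$ has a controlled neighborhood. To see this, cover it by finitely many controlled sets and use a partition of unity $\chi_i\prod_{j<i}(1-\chi_j)$ made from cutoffs of order $m$.

The definition of a controlled set is invariant under translations and under the invertible maps
\begin{equation}\label{aff}
(x,t)\mapsto(Bx,\;at+v\cdot x),
\end{equation}
provided that the class of $N$-flat solutions is transported by the map. Locally, these maps also preserve analyticity in $t$ and Lipschitz continuity in $x$. If $u$ is $N$-flat and $U$ is given by \eqref{resc}, then $d^{1/2}U$ is $N$-flat in $B_1\times(-1,1)$. Therefore Section \ref{S3} shows that
\begin{equation}\label{seg}
\{0\}\times(-1,1)\subset\cG .
\end{equation}

\begin{pr}\label{cross}
Let $z_0\in\cQ$ lie on the boundary of an open ball of $\R^{n+1}$ contained in $\cG$. If the normal $\nu$ to the ball at $z_0$ satisfies $g(z_0)\nu\cdot\nu>0$, then $z_0\in\cG$.
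\end{pr}

\begin{proof}
\emph{Step 1: normalization.} By a translation and a map \eqref{aff} we arrange that $z_0=0$ and $g(0)=g_0:=\operatorname{diag}(-1,1,\dots,1)$. After a rotation in $x$ and possibly a reflection in $t$, the inner conormal is a positive multiple of $d\phi$, where
\[
\phi=x_n+pt,\qquad0\leq p<1.
\]
Given $\epsilon>0$, a further dilation ensures that
\[
|g-g_0|+|\nabla_xg|+|b|+|q|\leq\epsilon\quad\text{for }|x|<1,\ t\in\mathbb C,\ |t|<1,
\]
and that $\{|z|<1,\ \phi>\epsilon|z|^2\}\subset\cG$. The flat solutions remain uniformly bounded in $H^1(\{|z|<1\})$.

Put $L=4/(1-p^2)$. We shall choose small constants $\varrho$, $\epsilon$, $d$, $d_1$, in this order, and then take $M$ large. We use the moments of Section \ref{S3}, with $\delta=1$ and
\[
\tau=\frac M{L\varrho^2},\qquad\lambda=L\tau,\qquad\gamma=p\tau,\qquad\omega=\frac{(L+1)\tau}2 .
\]
Let
\[
\psi(x)=x_n+\tfrac12x_n^2-\varrho|x'|^2,\qquad\Phi(x,t)=\psi(x)+pt-\tfrac12t^2 .
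\]
By \eqref{E}, $e^{\tau\psi}|E(t)|\leq\sqrt2e^{\tau\Phi}$ for real $|t|\leq\varrho/2$.

\smallskip
\emph{Step 2: the Carleman estimate.} Let $d\leq(1-p^2)/16$, $\mathcal O=B_d$ and $h=\tau(x_n+x_n^2/2)$. Put
\[
Q=-\tau^{-2}e^{\tau\psi}\cP e^{-\tau\psi},\qquad Q_0=-\tau^{-2}\big((\partial_n-h')^2+\Delta'-\gamma^2+2\gamma Y_0\big).
\]
By \eqref{Z},
\[
[Y_0^*,Y_0]=-(4\omega^2-\lambda^2)[Z,Z^*]\geq-(2+1/L)\tau .
\]
The operator $Y_0$ commutes with the scalar part of $Q_0$ and with its adjoint. So \eqref{model} gives
\[
\|Q_0v\|^2-\|Q_0^*v\|^2\geq\frac{8(1-d)^2-4p^2(2+1/L)}\tau\|v\|^2\geq\frac{1-p^2}\tau\|v\|^2 .
\]

We have $-Y^2=-\gamma^2+2\gamma Y_0-Y_0^2$. Hence $Q-Q_0$ consists of the following terms:
\begin{itemize}
\item the operator $\tau^{-2}Y_0^2$;
\item scalar terms with coefficients $O(\varrho)$, coming from $\varrho|x'|^2$;
\item terms with one factor $g^{\alpha\beta}(x,Z)-g_0^{\alpha\beta}$ and at most two factors $Y/\tau$;
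\item lower order terms, bounded by $C\epsilon\tau^{-1}\|v\|_\tau$.
\end{itemize}
Let $R$ be the sum of the first three groups. We have $|Y_0/\tau|\leq3L\varrho$, and $Y_0/\tau$ is a bounded linear combination of $Z$ and $Z^*$. By \eqref{Z} and \eqref{calc}, if $3L\varrho\leq1$ and $\epsilon\leq\varrho$, the hypotheses of Theorem \ref{carl} on the coefficients hold with an absolute $L_0$ and with $\eta=C(n,p)\varrho$. We fix $\varrho$ so small that the theorem applies with $\kappa=1-p^2$. For large $M$ and $V\in H^2$ with compact support in $B_d$, we get
\begin{equation}\label{tilt}
\|e^{\tau\psi}V\|+\|e^{\tau\psi}\nabla V\|\leq C\|e^{\tau\psi}\cP V\| .
\end{equation}

\smallskip
\emph{Step 3: localization.} We have
\[
\Phi=\phi\big(1+\tfrac12\phi-pt\big)-\tfrac12(1-p^2)t^2-\varrho|x'|^2 .
\]
For $|z|\leq1/16$ the first bracket lies in $[\frac12,\frac32]$. It follows that $\Phi\leq2\max(\phi,0)-c_1|z|^2$ there, with $c_1=c_1(p,\varrho)>0$. We fix $\epsilon\leq\min(\varrho,c_1/4)$. Then
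\begin{equation}\label{out}
\Phi(z)\leq-c_1|z|^2/2\quad\text{if }|z|\leq1/16\text{ and }z\notin\cG .
\end{equation}
We fix $d$ as in Step 2 with, in addition, $d\leq\min(\varrho/4,L\varrho^2/40)$, and $d\leq p$ if $p>0$.

Let $0<d_1<d$ and $m=\lceil\tau\rceil$. Let $\chi$ be a cutoff of order $m$, supported in $\{|z|<d,\ \Phi<d_1\}$ and equal to $1$ on $\{|z|\leq d/2,\ \Phi\leq d_1/2\}$. Its derivatives are supported in
\[
\Sigma=\{|z|\leq d\}\setminus\{|z|<d/2,\ \Phi<d_1/2\}.
\]
Put $c_2=c_1d^2/16$. By \eqref{out}, the compact set $\Sigma_1=\Sigma\cap\{\Phi\geq-c_2\}$ lies in $\cG$. Let $\chi_1$ be a cutoff of order $m$, equal to $1$ on $\Sigma_1$ and supported in a fixed controlled neighborhood of $\Sigma_1$.

We apply \eqref{tilt} to $V=\cM(\chi u)$. The function $P(\chi u)$ is a sum of terms $a\,\partial^I\chi\,\partial^Ju$, where $1\leq|I|\leq2$, $|J|\leq1$, and $a$ is bounded and holomorphic in $|t|<1/2$. Each factor $a$ comes out of $\cM$ as a bounded operator $a(x,Z)$. We split the remaining factor by means of $\chi_1$, and estimate the three contributions to $\|e^{\tau\psi}\cP V\|$.
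\begin{itemize}
\item The function $(1-\chi_1)\partial^I\chi\,\partial^Ju$ is supported in $\{\Phi\leq-c_2\}$. It contributes at most $Cm^2e^{-c_2\tau}$.
\item By \eqref{E} and Cauchy's estimate on discs of radius $\varrho/4$, the function $\varphi=\chi_1\,\partial^I\chi\,E$ satisfies \eqref{test}, with $A$ independent of $M$. If $u$ is $A'm$-flat, then by \eqref{ctrl} this part contributes at most $Ce^{2d\tau-m}\leq Ce^{-\tau/2}$.
\item Since $\psi+pt\leq3d$ on $\operatorname{supp}\chi$, the error \eqref{F} contributes at most $Cm^2e^{3d\tau-M/6}\leq Cm^2e^{-M/12}$.
\end{itemize}
The constants $C$ and $A'$ depend on $d_1$, but the exponential rates do not. Hence there is $c_3>0$, \emph{independent of $d_1$}, such that for large $M$ and $A'm$-flat $u$
\begin{equation}\label{small}
\|e^{\tau\psi}V\|+\|e^{\tau\psi}\nabla V\|\leq e^{-c_3\tau}.
\end{equation}

\smallskip
\emph{Step 4: removal of the factor $e^{\gamma t}$.} Consider the entire function
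\[
\Psi(\xi)=\int\chi u\,e^{\tau\xi t-\omega t^2}dt=\sum_{k\geq0}\frac{\tau^k(\xi-p)^k}{k!\,w_k}V_k ,
\]
with values in $H^1(B_{d_1})$. In this step $\|\Psi\|$ denotes the norm of that space. We have $w_k^2\geq\lambda^k/k!$, and $\psi\geq-2d_1$ on $B_{d_1}$. So \eqref{small} and the Cauchy--Schwarz inequality give $\|\Psi(\xi)\|\leq\exp(\tau(|\xi-p|^2+2d_1-c_3))$. Take $d_1\leq c_3/8$ and $c_4=\sqrt{c_3}/2$, and decrease $c_4$ so that $c_4\leq p/2$ if $p>0$. Then
\begin{equation}\label{disc}
\|\Psi(\xi)\|\leq e^{-c_3\tau/2}\quad\text{for }|\xi-p|\leq c_4 .
\end{equation}
We claim that, for a suitable $d_1$ and some $c>0$,
\begin{equation}\label{zero}
\|\Psi(\xi)\|\leq e^{-c\tau}\quad\text{for real }\xi,\ |\xi|\leq c .
\end{equation}

For $p=0$ this is contained in \eqref{disc}. Let $p>0$, and put
\[
c_5=\frac{c_3}{2\log(4/c_4)},\qquad a=\min\Big(\frac p2,\frac{c_5}{12}\Big),\qquad t_1=\frac{6d_1}p .
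\]
On $\operatorname{supp}\chi\cap\{|x|<d_1\}$ we have $pt-t^2/2<3d_1$ and $|t|\leq p$, and so $t\leq t_1$. For such $t$ and $\Rea\xi\geq-a$,
\[
t\Rea\xi-t^2\leq t_1(\Rea\xi+a)+a^2/4 .
\]
Recall that $\omega\geq\tau$ and $\|\chi u\|_{H^1}\leq Cm$. Therefore, for large $M$, the subharmonic function
\[
f(\xi)=\tau^{-1}\log\|\Psi(\xi)\|-t_1(\Rea\xi+a)-a^2
\]
is nonpositive in the half-plane $\Rea\xi\geq-a$. On the disc of \eqref{disc} it is at most $-c_3/2$. The maximum principle in the half-plane minus the disc gives
\[
f(\xi)\leq c_5\log\left|\frac{\xi-p}{\xi+p+2a}\right| .
\]
Indeed, the right side vanishes on the line $\Rea\xi=-a$, is at least $-c_3/2$ on the circle, and is bounded in the region. For real $|\xi|\leq a/2$ the modulus of the quotient is at most $1-a/3$. We now fix $d_1$ so that also $t_1\leq c_5/18$. For these $\xi$ we obtain
\[
\tau^{-1}\log\|\Psi(\xi)\|\leq\tfrac32at_1+a^2-\tfrac13c_5a\leq-\tfrac16c_5a,
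\]
which proves \eqref{zero}.

Finally,
\[
G_\omega(\chi u)(\cdot,t)=\sqrt{\omega/\pi}\;e^{-\omega t^2}\,\Psi\big((L+1)t\big),
\]
and $\chi=1$ in a fixed neighborhood of the origin. Given a large $N$, choose the largest $M$ for which $A'm\leq N$. Then $\tau$ and $\omega$ are comparable to $N$. By \eqref{zero} and Lemma \ref{crit}(a), applied with $\chi u$ as the extension of $u$, a neighborhood of the origin is controlled.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{global}]
We show that $\cE\subset\cG$. Let $\Gamma_s$ be a family as in the definition of $\cE$, and let $\mathcal F=\R^{n+1}\setminus\cG$. Suppose that some $\Gamma_s$ meets the closed set $\mathcal F$, and let $s_*$ be the first such parameter. By \eqref{seg}, $s_*>0$, and the endpoints of all the curves stay at a positive distance from $\mathcal F$.

For $s<s_*$ the distance from $\Gamma_s$ to $\mathcal F$ is positive, and it tends to zero as $s\uparrow s_*$. So for $s$ close to $s_*$ it is attained at an interior point $\Gamma_s(\ell)$ and at a point $z_0\in\mathcal F\cap\cQ$. By compactness and continuity, $\Gamma_s'(\ell)$ is timelike at $z_0$ as well. The open ball with center $\Gamma_s(\ell)$ whose boundary passes through $z_0$ lies in $\cG$. Its normal $\nu=z_0-\Gamma_s(\ell)$ satisfies $\nu\cdot\Gamma_s'(\ell)=0$. A nonzero covector which annihilates a timelike vector satisfies $g(z_0)\nu\cdot\nu>0$. Proposition \ref{cross} gives $z_0\in\cG$, a contradiction.

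Thus $K$ has a controlled neighborhood. The estimate follows from Lemma \ref{crit}(b) with $N$ given by \eqref{N}, exactly as in the case $t_0=0$ of Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
After multiplication by a constant, $u$ satisfies \eqref{norm}. By \eqref{flat} it is $N$-flat for every $N$. Letting $N\to\infty$ in Lemma \ref{crit}(b), we find that $u=0$ in the open set $\cG\supset\cE$.
\end{proof}

\section{Proof of Proposition \ref{sharp}}\label{S5}

We use Bessel solutions, as in John's example \cite{J}. Let $J=J_k$ be the Bessel function of order $k$. Bessel's equation gives
\[
I(r):=\int_0^rJ(s)^2s\,ds=\tfrac12\big(r^2J'(r)^2+(r^2-k^2)J(r)^2\big).
\]
For $r>k$ this implies $I'\leq2rI/(r^2-k^2)$, so $I(r)/(r^2-k^2)$ is nonincreasing. For $0<r\leq k/2$, the positivity of $I$ implies $r|J'|>k|J|/2$. Since $J$ and $J'$ are positive near $0$, they remain positive on this interval, and $r^{-k/2}J$ is increasing there. With $\omega=4k/\rho$ we obtain
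\begin{equation}\label{bes}
I(\omega)\leq6\rho^{-2}I(2k),\qquad I(\theta k/2)\leq\theta^kI(2k)\quad(0<\theta\leq1).
\end{equation}

Write $x_1+ix_2=re^{i\vartheta}$ and consider the solution
\[
u=c_0\,I(2k)^{-1/2}J(\omega r)\,e^{ik\vartheta+i\omega t}.
\]
The set $\{r<\rho/2,\ |(x_3,\dots,x_n)|<\rho/2\}$ lies in $B_\rho$, and $B_s\subset\{r<s\}\cap B_1$ for $s\leq1$. Hence, with constants depending only on $n$ and $\rho$,
\[
\|u(\cdot,t)\|_{L^2(B_\rho)}\geq\frac{c\,c_0}\omega,\qquad\|u(\cdot,t)\|_{L^2(B_s)}\leq\frac{Cc_0}\omega\left(\frac{I(\omega s)}{I(2k)}\right)^{1/2}.
\]
We have $|\partial_tu|=\omega|u|$, and $\omega r_0=\theta k/2$ with $\theta=8r_0/\rho\leq\sqrt{r_0}$. By \eqref{bes}, a small $c_0=c_0(n,\rho)$ gives \eqref{apriori} with $H=1$ and \eqref{data} with $\varepsilon=r_0^{k/4}$. On the other hand $\|u(\cdot,t)\|_{L^2(B_\rho)}\geq c/k$, while $\log(e/r_0)/\log(e+1/\varepsilon)\leq8/k$. This completes the proof. \qed

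\begin{thebibliography}{99}

\bibitem{AB} S. Alinhac, M. S. Baouendi, \emph{A non uniqueness result for operators of principal type}, Math. Z. 220 (1995), 561--568.

\bibitem{BZ} M. S. Baouendi, E. C. Zachmanoglou, \emph{Unique continuation of solutions of partial differential equations and inequalities from manifolds of any dimension}, Duke Math. J. 45 (1978), 1--13.

\bibitem{BKL} R. Bosi, Y. Kurylev, M. Lassas, \emph{Stability of the unique continuation for the wave operator via Tataru inequality and applications}, J. Differential Equations 260 (2016), 6451--6492.

\bibitem{FO} S. Filippas, L. Oksanen, \emph{On the blowup of quantitative unique continuation estimates for waves and applications to stability estimates}, arXiv:2502.13040.

\bibitem{H1} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{H2} L. H\"ormander, \emph{Uniqueness theorems for second order elliptic differential equations}, Comm. Partial Differential Equations 8 (1983), 21--64.

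\bibitem{H3} L. H\"ormander, \emph{On the uniqueness of the Cauchy problem under partial analyticity assumptions}, in: Geometrical Optics and Related Topics, Birkh\"auser, 1997, 179--219.

\bibitem{J} F. John, \emph{Continuous dependence on data for solutions of partial differential equations with a prescribed bound}, Comm. Pure Appl. Math. 13 (1960), 551--585.

\bibitem{LL} C. Laurent, M. L\'eautaud, \emph{Quantitative unique continuation for operators with partially analytic coefficients. Application to approximate control for waves}, J. Eur. Math. Soc. 21 (2019), 957--1069.

\bibitem{Le} G. Lebeau, \emph{Un probl\`eme d'unicit\'e forte pour l'\'equation des ondes}, Comm. Partial Differential Equations 24 (1999), 777--783.

\bibitem{Ma} K. Masuda, \emph{A unique continuation theorem for solutions of wave equations with variable coefficients}, J. Math. Anal. Appl. 21 (1968), 369--376.

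\bibitem{RZ} L. Robbiano, C. Zuily, \emph{Uniqueness in the Cauchy problem for operators with partially holomorphic coefficients}, Invent. Math. 131 (1998), 493--539.

\bibitem{St} A. Strohmaier, \emph{On the local structure of the Klein--Gordon field on curved spacetimes}, Lett. Math. Phys. 54 (2000), 249--261.

\bibitem{T1} D. Tataru, \emph{Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem}, Comm. Partial Differential Equations 20 (1995), 855--884.

\bibitem{T2} D. Tataru, \emph{Unique continuation for operators with partially analytic coefficients}, J. Math. Pures Appl. 78 (1999), 505--521.

\bibitem{V1} S. Vessella, \emph{Quantitative estimates of strong unique continuation for wave equations}, Math. Ann. 367 (2017), 135--164.

\bibitem{V2} S. Vessella, \emph{Strong unique continuation for second order hyperbolic equations with time independent coefficients}, arXiv:1901.02864.

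\end{thebibliography}

\end{document}
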